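# Logarithmic terms in the heat trace of the $\bar\partial$-Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact Hermitian manifold of complex dimension $n\ge2$ with boundary, satisfying condition $Z(q)$, the heat trace of the $\bar\partial$-Neumann Laplacian on $(0,q)$-forms has an expansion, due to Beals and Stanton, in terms $t^{k-n}$ and $t^{k-n}\log t$ with $2k$ an integer. We ask which of the logarithms are present. In the first part of the paper we show that they vanish unless $k$ is an integer, and we compute the first one. Its coefficient is a multiple of the integrated mean curvature of the boundary in the complex directions, and is positive for every strongly pseudoconvex domain in a Kähler manifold.

In the last part we vary the metric. For a generic Hermitian metric on a strongly pseudoconvex manifold, infinitely many logarithms occur. When $n\ge3$ the zeta function then has a pole at zero, and when in addition $2q\ne n-1$, the logarithm occurs for every integer $k\ge1$.

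## 1. Introduction

This paper is concerned with the logarithms in the small-time heat trace expansion for the $\bar\partial$-Neumann problem. We begin with what is known.

For a Laplace type operator with an elliptic differential boundary condition, such as Dirichlet's, the heat trace has an expansion in pure powers of $t$ (Greiner [Gr], Seeley [S2]). So does the heat trace of the Kohn Laplacian on a closed CR manifold satisfying $Y(q)$ (Beals, Greiner and Stanton [BGS]). The $\bar\partial$-Neumann problem combines these two kinds of behaviour.

Let $X$ be the closure of a relatively compact domain with smooth boundary $M\neq\emptyset$ in a complex manifold of dimension $n\ge2$, and let $g$ be a Hermitian metric. Fix $0\le q\le n-1$. We assume throughout *condition $Z(q)$*: at each point of $M$, the Levi form has at least $n-q$ positive or at least $q+1$ negative eigenvalues. A strongly pseudoconvex $X$ satisfies this for $1\le q\le n-1$. Let $\Delta_q$ be the realization of $2(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial)$ on $(0,q)$-forms with the $\bar\partial$-Neumann condition; the factor 2 makes the principal symbol equal to $|\xi|^2$.

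Métivier [M] found the leading eigenvalue asymptotics in the strongly pseudoconvex case, where the boundary contributes to the main term. Beals and Stanton [BS1], [BS2] proved under $Z(q)$ that, for $t\to0+$,

$$
\operatorname{Tr}e^{-t\Delta_q}\sim\alpha_0t^{-n}+\sum_{k=\frac12,1,\frac32,\dots}(\alpha_k+\beta_k\log t)\,t^{k-n}.\tag{1.1}
$$

(For a recent semiclassical study of the heat kernel, see Hsiao, Marinescu and Zhu [HMZ].)

The expansion allows a logarithm at every order after the first, and one may ask which of the $\beta_k$ are really different from zero. This decides the higher-order poles of the zeta function $\zeta_q(s)=\sum_{\lambda_j>0}\lambda_j^{-s}$ formed from the eigenvalues, since

$$
\Gamma(s)\zeta_q(s)=-\beta_k\,(s-n+k)^{-2}+O\big((s-n+k)^{-1}\big)\quad\text{near }s=n-k.\tag{1.2}
$$

In particular, the determinant $\exp(-\zeta_q'(0))$ is defined in the usual sense only if $\beta_n=0$. For pseudodifferential operators and spectral boundary conditions, the corresponding question was treated by Gilkey and Grubb [GG]. We know of no determination of the $\beta_k$ in (1.1).

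In Sections 2–4 we derive a local formula for all the $\beta_k$. It shows that

$$
\beta_k=0\quad\text{when }k\notin\mathbb Z\tag{1.3}
$$

(Theorem 4.2), and that

$$
\beta_1=\frac1{2(4\pi)^n}\binom{n-1}{q}\int_Mh\,dS\tag{1.4}
$$

(Theorem 4.3). Here $h$ is the trace of the second fundamental form over the complex tangent space of $M$. For a Kähler metric, $h$ is the trace of the Levi form. Hence *no strongly pseudoconvex domain in a Kähler manifold has an expansion without logarithms*.

In Section 5 we compute the variation of $\beta_k$ under changes of the metric that vanish to order $k$ at $M$. We deduce that, if the Levi form is nondegenerate at some point, then for generic $g$:

- $\beta_k\ne0$ for every odd integer $k\geq1$;
- $\beta_k\ne0$ for every integer $k\ge1$, when $n\ge3$ and $2q\ne n-1$;
- $\zeta_q$ has a pole at $s=0$, when $n\ge3$.

For $n\ge3$ and $2q\ne n-1$, this and (1.3) determine exactly which logarithms are generically present. For $n=2$ or $2q=n-1$ we do not decide the even $k$.

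From [BS1], [BS2] we use only the statement (1.1). As there and in Greiner and Stein [GSt], the problem is reduced to the boundary. We invert the boundary operator in two steps, following Boutet de Monvel [Bo], in a parameter-dependent symbol class patterned on the extended Heisenberg calculus of Epstein and Melrose (see [E]). With $\lambda$ the resolvent parameter and $\tau$ the frequency in the missing CR direction, there are two scales, $\tau\sim\lambda^{1/2}$ and $\tau\sim\lambda$. The logarithms come from integrating $d\tau/\tau$ between them, so they can be read off at either end. Formulas (1.3) and (1.4) are obtained at the first scale, and the variation formula at the second.

## 2. Reduction to the boundary

Put $m=n-1$. Near $M$, let $r$ be the distance to $M$, and let $\nu=-\operatorname{grad}r$ and $T=J\nu$. The second fundamental form is $\mathrm{II}(Y,Y')=g(\nabla_Y\nu,Y')$, and $h$ is its trace over $HM=TM\cap JTM$. The Levi form is normalized as $L(Y,Y)=g([JY,Y],T)$ for sections $Y$ of $HM$. Its eigenvalues, counted on complex lines, are $\ell_1,\dots,\ell_m$. If $\nabla J=0$, then $L(Y,Y)=\mathrm{II}(Y,Y)+\mathrm{II}(JY,JY)$, so that

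$$
h=\ell_1+\dots+\ell_m\quad\text{for a Kähler metric.}\tag{2.1}
$$

Choose a local orthonormal frame $X_1,\dots,X_{2m}$ of $\{\nu,T\}^\perp$ with $X_{m+j}=JX_j$. Set $P_j=X_j+iX_{m+j}$ for $j\le m$, and $P_n=\nu+iT$. Forms are represented by their components in the unitary coframe dual to the $P_j/\sqrt2$. Let $\mathsf e_j$ be exterior multiplication by the $j$th element of this coframe, and $\mathsf i_j$ its adjoint. The operator $D=\sqrt2\,\bar\partial$ and its formal adjoint are, up to terms of order zero,

$$
D=\sum_{j\le n}\mathsf e_jP_j,\qquad D^*=-\sum_{j\le n}\mathsf i_j\bar P_j.\tag{2.2}
$$

A form $u$ is *tangential* where $\mathsf i_nu=0$. We write $D_b=\sqrt2\,\bar\partial_b$ for the operator induced on tangential forms over $M$; its leading part is $\sum_{j\le m}\mathsf e_jP_j$.

Let $\Delta=D^*D+DD^*$. For smooth $u,u'$ that are tangential on $M$, Green's formula reads

$$
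Q_\lambda(u,u'):=(Du,Du')+(D^*u,D^*u')+\lambda(u,u')=((\Delta+\lambda)u,u')+(\mathsf i_nDu,u')_M.\tag{2.3}
$$

The operator $\Delta_q$ is defined by the closure of $Q_0$. By Kohn's theorem [FK], condition $Z(q)$ implies that $(\Delta_q+\lambda)^{-1}$, $\lambda>0$, preserves smoothness up to the boundary and maps $L_2$ into $H^1$. The Dirichlet realization on $(0,q)$-forms is denoted $\Delta_{\rm Dir}$.

For $\xi\in T^*_xM$ and $\lambda\ge0$ we write

$$
\eta_j=\xi(X_j),\qquad\tau=\xi(T),\qquad\rho=|\eta|^2+\lambda,\qquad\kappa=(\rho+\tau^2)^{1/2}.
$$

We use the parameter-dependent calculus belonging to differential boundary problems ([S1], [G, Chapters 2–3] with regularity $+\infty$, and [GS]). Homogeneity and conic sets refer to $(\xi,\lambda)\mapsto(c\xi,c^2\lambda)$. A symbol in $S^s$ has an expansion, which can be differentiated termwise, in homogeneous terms of degrees $s,s-1,\dots$ that are smooth for $\lambda\geq0$, $(\xi,\lambda)\ne0$. The corresponding operators on $M$, considered for $\lambda\ge1$, form $\Psi^s$. Operators of order $-\infty$ are called negligible.

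The Poisson operators of the calculus form classes $\mathcal P^s$. We index them so that the principal symbol-kernel is multiplied by $c^s$ under $(r,\xi,\lambda)\mapsto(r/c,c\xi,c^2\lambda)$. Composition with differential operators on the left, or with $\Psi^{s'}$ on the right, adds the orders, and multiplication by $r$ lowers the order by one. If $K_1\in\mathcal P^s$ and $K_2\in\mathcal P^{s'}$ have principal symbol-kernels $k_1,k_2$, then

$$
K_1^*K_2\in\Psi^{s+s'-1},\quad\text{with principal symbol }\int_0^\infty k_1^*k_2\,dr.\tag{2.4}
$$

For a tangential form $v$ on $M$, of any degree, let $Kv$ solve $(\Delta+\lambda)Kv=0$, $Kv|_M=v$. Then $K\in\mathcal P^0$, with principal symbol-kernel $e^{-r\kappa}$. On tangential $(0,q)$-forms we define $Av=(\mathsf i_nDKv)|_M$. By (2.3), $(Av,v')_M=Q_\lambda(Kv,Kv')$, that is,

$$
A=(DK)^*DK+(D^*K)^*D^*K+\lambda K^*K.\tag{2.5}
$$

The form $Kv$ is $Q_\lambda$-orthogonal to all forms vanishing on $M$. A parameter derivative of $Q_\lambda(Kv,Kv')$ can therefore be taken with $Kv$ and $Kv'$ held fixed. In particular,

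$$
\dot A:=\partial_\lambda A=K^*K\in\Psi^{-1}.\tag{2.6}
$$

**Lemma 2.1.** *The operator $A$ lies in $\Psi^1$. In local coordinates its symbol is $a\sim a_1+a_0+\cdots$, where*

$$
a_1=\kappa-\tau,\qquad a_0=\frac{\mathrm{II}(\xi,\xi)}{2\kappa^2}+S_0(x)+\frac{S_1(x,\xi)}{\kappa}+iS_2(x,\xi,\lambda).\tag{2.7}
$$

*Here $S_0,S_1$ are matrices, $S_1$ is linear in $\xi$, and $S_2$ is a real scalar. Moreover, with $\mathsf e_n$ cut off away from $M$,*

$$
DK=KD_b+\mathsf e_nKA+K',\qquad D^*K=KD_b^*+K'',\qquad K',K''\in\mathcal P^0.\tag{2.8}
$$

*Proof.* Tangential derivatives of $\mathsf i_nKv$ vanish on $M$. So by (2.2), $A$ is the tangential block of the Dirichlet-to-Neumann operator $\Lambda$, plus $iT$, plus a matrix function.

In boundary normal coordinates,
$$\Delta=-\partial_r^2-\sum g^{jl}\partial_j\partial_l+E_0\partial_r+\sum E_j\partial_j+E$$
with matrix functions $E_0,E_j,E$. Inserting $\partial_ru=-\Lambda(r)u$ in $(\Delta+\lambda)u=0$, as in [LU], gives the principal symbol $\kappa$ for $\Lambda$. For the next term $\Lambda_0$ it gives

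$$
2\kappa\Lambda_0=\partial_r\kappa-E_0\kappa+i\sum E_j\xi_j+i\,\partial_\xi\kappa\cdot\partial_x\kappa .
$$

Since $\partial_r|\xi|^2=2\,\mathrm{II}(\xi,\xi)$ at $r=0$, this proves (2.7).

For (2.8), compare principal symbol-kernels. The operator $P_n$ multiplies $e^{-r\kappa}$ by $\kappa-\tau$. The term with $\mathsf i_n$ in $D^*$ annihilates the principal part of $K$, whose values are tangential. ∎

The symbol $a_1$ vanishes exactly on $\Sigma=\{\rho=0,\ \tau>0\}$. Off $\Sigma$ we have $1/a_1=(\kappa+\tau)/\rho$.

## 3. The inverse of the boundary operator

Symbols are considered in a coordinate patch, locally uniformly in $x$, and bounded sets of $(\xi,\lambda)$ are disregarded. In the region $\Gamma=\{\tau\ge1,\ \rho\le\tau^2\}$ we introduce

$$
\delta=(\tau+\rho)^{1/2},\qquad\omega=\eta/\delta,\qquad y=\tau/\delta^2,\qquad z=\delta/\tau .
$$

Then $(\omega,y,z)$ are coordinates, ranging over a bounded part of $\{y,z>0,\ |\omega|^2+y\le1\}$. They satisfy

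$$
\delta=\frac1{yz},\qquad\frac1\tau=yz^2,\qquad\frac\eta\tau=z\omega,\qquad\frac\lambda{\tau^2}=z^2(1-|\omega|^2-y).\tag{3.1}
$$

**Definition 3.1.** A smooth matrix function $f(x,\xi,\lambda)$ belongs to $\mathcal A^{p,w}$, for integers $p$ and $w$, if it is of class $S^p$ outside each conic neighbourhood of $\Sigma$, and if $y^pz^wf$ is a smooth function of $(x,\omega,y,z)$ up to the boundary in $\Gamma$.

By (3.1), the two requirements agree where $z$ is bounded below, and $S^s\subset\mathcal A^{s,2s}$. Also $\eta_j\in\mathcal A^{1,1}$ and $\lambda\in\mathcal A^{2,2}$.

Taylor expansion at $y=0$ gives an expansion of $f\in\mathcal A^{p,w}$ off $\Sigma$ in homogeneous terms $f_p,f_{p-1},\dots$, which we call its *classical terms*. Taylor expansion at $z=0$ gives its *Heisenberg terms*. They are homogeneous of degrees $w,w-1,\dots$ under $(\eta,\tau,\lambda)\mapsto(c\eta,c^2\tau,c^2\lambda)$. The first is

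$$
\sigma_w(f)=\lim_{c\to\infty}c^{-w}f(x,c\eta,c^2\tau,c^2\lambda),\qquad\tau>0,
$$

and it vanishes exactly when $f\in\mathcal A^{p,w-1}$.

If $f\in\mathcal A^{-\infty,w}$, then $\sigma_w(f)|_{\tau=1}$ is a Schwartz function of $(\eta,\lambda)$. Every such function arises in this way: extend it homogeneously and multiply by a conic cutoff equal to 1 near $\Sigma$. Asymptotic sums in either index exist by Borel's lemma, and $\mathcal A^{-\infty,-\infty}=S^{-\infty}$.

In the variables $(x,\eta,\tau,\lambda)$, the vector fields $\delta\partial_{\eta_j}$, $\tau\partial_\tau$ and $\delta^2\partial_\lambda$ map $\log\delta$ to $\omega_j$, $y/2$ and $1/2$. They are therefore smooth in $(\omega,y,z)$ and tangent to $y=0$ and to $z=0$. A derivative $\partial_x$ at fixed $\xi$ also contains terms $\eta_j\partial_{\eta_l}$, $\eta_j\partial_\tau$, $\tau\partial_\tau$ and $\tau\partial_{\eta_j}=z^{-1}\delta\partial_{\eta_j}$. Thus

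$$
\partial_\xi:\mathcal A^{p,w}\to\mathcal A^{p-1,w-1},\qquad\partial_\lambda:\mathcal A^{p,w}\to\mathcal A^{p-2,w-2},\qquad\partial_x:\mathcal A^{p,w}\to\mathcal A^{p,w+1}.\tag{3.2}
$$

It follows that $f\in\mathcal A^{p,w}$ is a parameter-dependent symbol of type $(\frac12,\frac12)$ and order $\max(p,w/2)$, and that each $\lambda$-derivative lowers this order by at least one.

Let $C\in\Psi^s$ have symbol $c$. Since $c$ is of type $(1,0)$, the symbol of $C\operatorname{OP}(f)$ has the usual expansion (cf. [H, Chapter 18])

$$
c\#f\sim\sum_\mu\frac1{\mu!}\,\partial_\xi^\mu c\,(-i\partial_x)^\mu f.\tag{3.3}
$$

The order of the remainder drops by $\frac12$ at each step. By (3.2), the term with index $\mu$ lies in $\mathcal A^{p+s-|\mu|,\,w+2s-|\mu|}$. A derivative in $(x,\omega,y,z)$ costs at most a fixed power of $\kappa$. So the remainders are as smooth in these variables, and vanish to as high an order at $y=0$ and $z=0$, as we wish. Hence $c\#f\in\mathcal A^{p+s,w+2s}$, and (3.3) holds in these classes.

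We say that $C\in\Psi^s$ has *weight* $w'$ if $c\#$ maps $\mathcal A^{p,w}$ into $\mathcal A^{p+s,w+w'}$ for all $p,w$. We say that it has *model* $\widehat C$ if also $\sigma_{w+w'}(c\#f)=\widehat C\sigma_w(f)$. Under composition, weights add and models compose. From (3.3) we read off three rules.

(a) Any $C\in\Psi^s$ has weight $2s$. Its model is multiplication by its principal symbol at $\eta=0$, $\lambda=0$. The factor $\lambda$ has weight 2 and is its own model.

(b) The operator $-iX_j$ has weight 1 and model
$$W_j=\eta_j-i\tau\sum_lc_{jl}(x)\partial_{\eta_l},$$
where the real functions $c_{jl}$ are defined by $X_j\eta_l=c_{jl}\tau$ at $\eta=0$. Taking models of commutators gives $[W_j,W_l]=-i\tau\,g([X_j,X_l],T)$.

(c) The operator $A$ has weight 0, and $a\#f-a_1f\in\mathcal A^{p,w}$ for $f\in\mathcal A^{p,w}$. Indeed, $a_1=\rho/(\kappa+\tau)$ lies in $\mathcal A^{1,0}$, so $\partial_\xi a_1\in\mathcal A^{0,-1}$, while $a-a_1\in S^0$.

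Let $d=\sum_{j\le m}\mathsf e_j\widehat P_j$, with $\widehat P_j=iW_j-W_{m+j}$, be the model of $D_b$. The model of $D_b^*$ is its formal adjoint $d^*$. Set $\mathcal H=d^*d+dd^*$, acting on functions of $\eta$ with values in the tangential $(0,q)$-forms.

**Proposition 3.2.** *The model of $A$ is $\widehat A=(2\tau)^{-1}(\mathcal H+\lambda)$. One has $\mathcal H\ge c\tau$, with $c>0$ independent of $x$.*

*Proof.* Insert (2.8) in (2.5). By (2.4) and (a), any product $K_1^*K_2$ of operators in $\mathcal P^0$ has weight $-2$, and $K^*K$ has model $(2\tau)^{-1}$. By (b) and (c),

$$
A=D_b^*K^*KD_b+D_bK^*KD_b^*+\lambda K^*K+\text{terms of weight }-1.
$$

This gives $\widehat A$.

At a given $x$, a constant unitary change of frame diagonalizes the Levi form. Then $[W_j,W_{m+j}]=i\tau\ell_j$, and the remaining commutators vanish. Thus $\mathcal H=\sum_{j\le m}\mathcal H_j$, with commuting terms

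$$
\mathcal H_j=\mathsf i_j\mathsf e_j\widehat P_j^*\widehat P_j+\mathsf e_j\mathsf i_j\widehat P_j\widehat P_j^*=W_j^2+W_{m+j}^2+\tau\ell_j(\mathsf e_j\mathsf i_j-\mathsf i_j\mathsf e_j).\tag{3.4}
$$

Here $W_j^2+W_{m+j}^2\ge\tau|\ell_j|$. On the component with index set $I$, $|I|=q$, we get

$$
\mathcal H\ge2\tau\Big(\sum_{j\in I}\max(\ell_j,0)+\sum_{j\notin I}\max(-\ell_j,0)\Big).
$$

The bracket vanishes only if there are at most $m-q$ positive and at most $q$ negative eigenvalues, which $Z(q)$ excludes. It is continuous in the eigenvalues, and $M$ is compact. ∎

The next lemma is proved in the Appendix.

**Lemma 3.3.** *For $\tau=1$ and $\lambda\ge0$, the operator $\mathcal H+\lambda$ is bijective on $\mathcal S(\mathbb R^{2m})$ and on $\mathcal S'(\mathbb R^{2m})$. Its inverse preserves the Schwartz functions of $(\eta,\lambda)$ that depend smoothly on $x$.*

**Theorem 3.4.** *For large $\lambda$, the operator $A$ is invertible on smooth sections. Up to a negligible operator, $A^{-1}$ is given locally by a symbol $b\in\mathcal A^{-1,0}$ with $a\#b=1$ modulo $S^{-\infty}$.*

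*Proof.* In $\Gamma$ we have $y(1+a_1)=y+(1-y)\tau/(\kappa+\tau)$, which is smooth and positive. So $(1+a_1)^{-1}\in\mathcal A^{-1,0}$. By (c),

$$
a\#\big((1+a_1)^{-1}f\big)-f\in\mathcal A^{p-1,0}\quad\text{for }f\in\mathcal A^{p,0}.
$$

Iteration and asymptotic summation give $b'\in\mathcal A^{-1,0}$ with $1-a\#b'\in\mathcal A^{-\infty,0}$.

Next let $f\in\mathcal A^{-\infty,w}$. By Lemma 3.3 and homogeneity, there is $f'\in\mathcal A^{-\infty,w}$ with $\sigma_w(f')=2\tau(\mathcal H+\lambda)^{-1}\sigma_w(f)$. Then $a\#f'-f\in\mathcal A^{-\infty,w-1}$. A second iteration and summation produce $b$.

Take a partition of unity $\{\varphi_j\}$, and cutoffs $\psi_j$ equal to 1 near $\operatorname{supp}\varphi_j$. With the local symbols just found, set $B=\sum\psi_j\operatorname{OP}(b)\varphi_j$. By pseudolocality, $AB=I+R$ with $R$ negligible. So $B(I+R)^{-1}$ is a right inverse for large $\lambda$. Finally, $A$ is injective by (2.5). ∎

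In particular, $\partial_\lambda^lA^{-1}$ maps $H^s(M)$ into $H^{s+l}(M)$.

From now on, fix an integer $N>2n$. The following identity is a differentiated form of the familiar gluing formula for determinants, cf. [BFK].

**Proposition 3.5.** *For large $\lambda$,*

$$
\Phi(\lambda):=\operatorname{Tr}\partial_\lambda^{N-1}(\dot AA^{-1})=(-1)^{N-1}\int_0^\infty t^{N-1}e^{-t\lambda}\big(\operatorname{Tr}e^{-t\Delta_q}-\operatorname{Tr}e^{-t\Delta_{\rm Dir}}\big)\,dt.\tag{3.5}
$$

*Proof.* For a smooth form $\phi$, write $(\Delta_q+\lambda)^{-1}\phi=(\Delta_{\rm Dir}+\lambda)^{-1}\phi+Kv$. Testing with $Kv'$ in $Q_\lambda$ gives $Av=K^*\phi$. Hence

$$
(\Delta_q+\lambda)^{-1}-(\Delta_{\rm Dir}+\lambda)^{-1}=KA^{-1}K^*.
$$

Differentiate $N-1$ times. Each of $K$ and $K^*$ gains half a Sobolev derivative, and each $\lambda$-derivative gains at least one more. So every term in Leibniz' formula maps $L_2$ into $H^N$, and this remains true when its last factor is moved to the front. Both products are trace class, and so have the same trace. Now use (2.6). ∎

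## 4. The logarithmic coefficients

Near the corner $y=z=0$ we may use the equivalent coordinates

$$
\omega_1=\eta/\rho^{1/2},\qquad y_1=\tau/\rho,\qquad z_1=\rho^{1/2}/\tau .
$$

There, $f\in\mathcal A^{p,w}$ has a Taylor series

$$
f\sim\sum_{l\ge-p,\ l'\ge-w}\varphi_{ll'}(x,\omega_1)\,y_1^lz_1^{l'},\qquad y_1^lz_1^{l'}=\tau^{l-l'}\rho^{l'/2-l}.\tag{4.1}
$$

We single out the terms containing $\tau^{-1}$, and put

$$
\operatorname{res}_lf=\rho^{(1-l)/2}\varphi_{l,l+1}(x,\omega_1).
$$

Summing (4.1) over one index at a time gives two descriptions of $\operatorname{res}_lf$:

(i) It is the coefficient of $\tau^{-1}$ in the expansion of the classical term $f_{-l}$ as $\tau\to+\infty$, with $(\eta,\lambda)$ fixed.

(ii) It is the coefficient of $\tau^{-1}$ in the expansion of the Heisenberg term of degree $-l-1$ as $\tau\to0+$, with $(\eta,\lambda)$ fixed.

The next lemma, a variant of the singular asymptotics lemma of Brüning and Seeley [BrS], is also proved in the Appendix.

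**Lemma 4.1.** *Let $f\in\mathcal A^{p,w}$ with $p<-2m-1$ and $w<-2m-2$. As $\lambda\to\infty$, locally uniformly in $x$,*

$$
\iint f\,d\eta\,d\tau\sim\sum_{j\ge1}c_j(x)\lambda^{-j/2}+\tfrac12\log\lambda\sum_l\int_{\mathbb R^{2m}}\operatorname{res}_lf\,d\eta .
$$

*The last integral is homogeneous of degree $m+(1-l)/2$ in $\lambda$.*

We apply this to the symbol of the operator in (3.5),

$$
f=\partial_\lambda^{N-1}(\dot a\#b)\in\mathcal A^{-2N,-2N}.\tag{4.2}
$$

Below, integrals of local expressions over $M$ are formed with the partition of unity $\{\varphi_j\}$.

**Theorem 4.2.** *With $f$ as in (4.2), the logarithmic coefficients in (1.1) are*

$$
\beta_k=\frac{(-1)^N}{4\pi\,\Gamma(N+k-n)}\int_M\int_{\mathbb R^{2m}}\operatorname{tr}\big(\operatorname{res}_{2N+2k-1}f\big)\Big|_{\lambda=1}\frac{d\eta}{(2\pi)^{2m}}\,dS.\tag{4.3}
$$

*They are determined by finitely many derivatives of the data at $M$, and depend continuously on $g$ in the $C^\infty$ topology. If $k$ is not an integer, then $\beta_k=0$.*

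*Proof.* The Dirichlet heat trace has no logarithms. Inserting (1.1) in (3.5), we find that the logarithmic terms of $\Phi$ are

$$
(-1)^N\,\Gamma(N+k-n)\,\beta_k\,\lambda^{n-k-N}\log\lambda.\tag{4.4}
$$

On the other hand, by Theorem 3.4,
$$\Phi(\lambda)=(2\pi)^{-2m-1}\int_M\iint\operatorname{tr}f\,d\eta\,d\tau\,dS+O(\lambda^{-\infty}).$$
Comparing Lemma 4.1 with (4.4) gives (4.3).

The classical terms of $b$ are those of the ordinary formal inverse of $a$ off $\Sigma$. So $f_{-l}$ is computed from finitely many terms of $a$. It has the form $s/\rho^j$, where $s$ is homogeneous and smooth also at $\Sigma$. By (i) and Taylor's formula for $s(x,\eta/\tau,1,\lambda/\tau^2)$,

$$
\operatorname{res}_lf=\pi(x,\eta,\lambda)/\rho^j .
$$

Here $\pi$ is a polynomial in $(\eta,\lambda)$, whose coefficients depend continuously on finitely many derivatives of the data. This proves locality and continuity.

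The polynomial $\pi$ is homogeneous of degree $1-l+2j$, with $\lambda$ counted as of degree 2. If $k\notin\mathbb Z$, then $l=2N+2k-1$ is even, so $\pi$ is odd in $\eta$. The integral in (4.3) then vanishes. ∎

**Theorem 4.3.** *The first logarithmic coefficient is*

$$
\beta_1=\frac1{2(4\pi)^n}\binom{n-1}q\int_Mh\,dS .
$$

*Proof.* The first two classical terms of $b$ are

$$
b_{-1}=a_1^{-1},\qquad b_{-2}=-a_0a_1^{-2}+i\,a_1^{-1}\,\partial_\xi a_1\cdot\partial_x(a_1^{-1}).
$$

Since $a_1$ is a real scalar, it follows that $f_{-2N-1}$ equals $\partial_\lambda^N(a_0/a_1)$ plus a purely imaginary scalar. As $\beta_1$ is real, we may omit this scalar, and also the term $iS_2$ in (2.7).

Write $a_0/a_1=a_0(\kappa+\tau)/\rho$, and expand $\kappa=\tau(1+\rho/\tau^2)^{1/2}$ for $\tau\to+\infty$. The terms containing a positive power of $\rho/\tau^2$ contribute to the coefficient of $\tau^{-1}$ only a quantity independent of $\lambda$. The other terms are

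$$
\frac{2\tau}\rho\Big(\frac{\mathrm{II}(\xi,\xi)}{2\tau^2}+S_0+\frac{S_1(x,\xi)}\tau\Big).
$$

In them the coefficient of $\tau^{-1}$ is $\mathrm{II}(\eta,\eta)/\rho$, where $\eta$ is identified with a vector in $HM$. The tangential forms have rank $\binom mq$, so

$$
\operatorname{Re}\operatorname{tr}\operatorname{res}_{2N+1}f=\binom mq\,\mathrm{II}(\eta,\eta)\,(-1)^N\int_0^\infty t^Ne^{-t\rho}\,dt .
$$

Now

$$
(2\pi)^{-2m}\int\mathrm{II}(\eta,\eta)\,e^{-t|\eta|^2}d\eta=\frac h{2t}(4\pi t)^{-m}.
$$

At $\lambda=1$ the $t$-integral gives $\Gamma(N-m)=\Gamma(N+1-n)$, and (4.3) yields the assertion. ∎

**Corollary 4.4.** *Let $g$ be Kähler, let $X$ be strongly pseudoconvex, and let $1\le q\le n-1$. Then $\beta_1>0$, and $\zeta_q$ has a double pole at $s=n-1$. The spectrum of $\Delta_q$ determines the integral over $M$ of the trace of the Levi form.*

*Proof.* Combine Theorem 4.3 with (2.1) and (1.2). ∎

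**Remark 4.5.** For strongly pseudoconvex $X$, the operator $\Delta_0$ has an infinite-dimensional nullspace. By the Hodge decomposition, the heat trace formed from its nonzero eigenvalues is the alternating sum of those of $\Delta_1,\dots,\Delta_n$, where $\Delta_n$ is a Dirichlet realization. Since $\sum_{q=1}^m(-1)^{q-1}\binom mq=1$, formulas (1.3) and (1.4) hold for it with $q=0$.

**Example 4.6.** For the unit ball in $\mathbb C^n$ we have $h=2n-2$, and

$$
\beta_1=\binom{n-1}q\frac2{4^n\,(n-2)!}.
$$

For $n=2$, $q=0$, the logarithmic term is $\frac18t^{-1}\log t$.

This may be compared with the elliptic conditions $\nu u+i\vartheta Tu=0$, $0<\vartheta<1$, which tend to the $\bar\partial$-Neumann condition as $\vartheta\to1$. By McAvity and Osborn [MO] and Dowker and Kirsten [DK, (24)], the coefficient of $t^{-1}$ for these on the ball in $\mathbb C^2$ contains the term $\frac1{8\vartheta}\log\frac{1-\vartheta}{1+\vartheta}$. The divergent logarithm there has the same factor $\frac18$.

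## 5. Variation of the metric

For larger $k$ the classical terms become complicated, and we turn to description (ii). Define, for $s\in\mathbb R^m$,

$$
F(s)=\sum_{|I|=q}\ \prod_{j\in I}(s_j\coth s_j-s_j)\prod_{j\notin I}(s_j\coth s_j+s_j),\tag{5.1}
$$

where $I\subset\{1,\dots,m\}$. Let $F_l$ be the homogeneous Taylor polynomial of $F$ of degree $l$, and set

$$
R_{k,j}=(1-s_j\partial_{s_j})F_{k-1}.
$$

Let $\gamma$ be a smooth field of symmetric, $J$-linear endomorphisms of $TX$, supported near $M$, with $\gamma\nu=0$. Assume that on $M$ it commutes with the Levi form. At each point of $M$ the two can then be diagonalized together, with eigenvalues $\gamma_j$ and $\ell_j$. For an integer $k\ge1$ and small $\varepsilon$, consider the Hermitian metrics

$$
g_\varepsilon=g\big((1+\varepsilon r^k\gamma)\,\cdot\,,\,\cdot\,\big).\tag{5.2}
$$

**Theorem 5.1.** *For the family (5.2),*

$$
\frac d{d\varepsilon}\beta_k\Big|_{\varepsilon=0}=-\frac{k!}{2^k(4\pi)^n}\int_M\sum_{j=1}^m\gamma_j\,R_{k,j}(\ell_1,\dots,\ell_m)\,dS.\tag{5.3}
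$$

*Proof.* The metrics agree on $M$. The bundle of tangential forms, its inner product, and the variables $\eta,\tau$ are therefore independent of $\varepsilon$. The constructions of Section 3 depend smoothly on $\varepsilon$, which can be treated as an extra $x$-variable. Thus the expansion of $\Phi$ can be differentiated in $\varepsilon$.

Let $A'=\partial_\varepsilon A|_{\varepsilon=0}$. At $\varepsilon=0$,

$$
\partial_\varepsilon(\dot AA^{-1})-\partial_\lambda(A'A^{-1})=[A'A^{-1},\dot AA^{-1}].
$$

We shall see below that $A'\in\Psi^{1-k}$. After $N-1$ derivatives in $\lambda$, the right-hand side is then a sum of commutators of bounded operators whose products, in either order, are trace class. Hence

$$
\partial_\varepsilon\Phi|_{\varepsilon=0}=\operatorname{Tr}\partial_\lambda^N(A'A^{-1}).
$$

As in Theorem 4.2, the derivative of $\beta_k$ is given by (4.3) with $f$ replaced by

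$$
f'=\partial_\lambda^N(a'\#b),\tag{5.4}
$$

where $a'$ is the symbol of $A'$.

We next find the model of $A'$. The derivative of the $L_2$ inner product on forms is $(r^kGu,u')$, where

$$
G=\sum_{j\le m}\gamma_j\,\mathsf i_j\mathsf e_j
$$

in a frame diagonalizing $\gamma$. Indeed, the volume element contributes $\sum\gamma_j$, and the basis form with index set $I$ contributes $-\sum_{j\in I}\gamma_j$. The operator $D$ is unchanged, and the derivative of $D^*$ is $[D^*,r^kG]$. By the observation preceding (2.6), we have with $u=Kv$:

$$
(A'v,v)_M=(r^kGDu,Du)+(r^kGD^*u,D^*u)+2\operatorname{Re}([D^*,r^kG]u,D^*u)+\lambda(r^kGu,u).\tag{5.5}
$$

Here $[D^*,r^kG]=r^k[D^*,G]+kr^{k-1}\mathsf i_nG$. Since $G$ commutes with $\mathsf i_n$, the leading part of $[D^*,G]$ contains only the fields $X_j$, and $\mathsf i_nGK\in\mathcal P^{-1}$. Consequently

$$
[D^*,r^kG]K-r^kK[D_b^*,G]\in\mathcal P^{-k}.\tag{5.6}
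$$

Insert (2.8) and (5.6) in (5.5), and argue as in Proposition 3.2. By (2.4), the operator $K^*r^kGK\in\Psi^{-k-1}$ has model $k!\,(2\tau)^{-k-1}G$, and similarly without $G$. We find that $A'\in\Psi^{1-k}$ has weight $-2k$, with model

$$
\begin{aligned}
\widehat{A'}&=\frac{k!}{(2\tau)^{k+1}}\big(d^*Gd+dGd^*+d[d^*,G]+[G,d]d^*+\lambda G\big)\\
&=\frac{k!}{(2\tau)^{k+1}}\big(G(\mathcal H+\lambda)+[d^*,G]d+d[d^*,G]\big).
\end{aligned}
$$

At a point $x$, take a frame diagonalizing both $\gamma$ and $L$. Then $[d^*,G]=-\sum\gamma_j\mathsf i_j\widehat P_j^*$, and (3.4) gives

$$
\widehat{A'}=\frac{k!}{(2\tau)^{k+1}}\Big(G(\mathcal H+\lambda)-\sum_j\gamma_j\mathcal H_j\Big).\tag{5.7}
$$

From $a\#b=1$ and Lemma 3.3 we get $\sigma_0(b)=2\tau(\mathcal H+\lambda)^{-1}1$, where $1$ is the constant identity matrix, regarded as an element of $\mathcal S'$. The first term of (5.7) thus contributes to $\sigma_{-2k}(a'\#b)$ a function independent of $\lambda$. It follows that $f'\in\mathcal A^{-2N-k,\,-2N-2k}$, with leading Heisenberg term

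$$
\sigma(f')=-\frac{k!}{(2\tau)^k}\sum_j\gamma_j\,\mathcal H_j\,\partial_\lambda^N(\mathcal H+\lambda)^{-1}1.\tag{5.8}
$$

By (ii), $\operatorname{res}_{2N+2k-1}f'$ is the coefficient of $\tau^{-1}$ in the expansion of (5.8) as $\tau\to0$. By (4.1), the terms and remainders of this expansion are bounded by powers of $\tau$ times $\rho^{-N}$. We may therefore integrate in $\eta$ first.

The inverse Fourier transformation in $\eta$ turns $1$ into the Dirac measure at 0, and $(2\pi)^{-2m}\int d\eta$ into evaluation at 0. It turns the $W_j$ into magnetic derivatives for a constant field. A gauge transformation does not affect kernels on the diagonal, so Mehler's formula and (3.4) give

$$
\operatorname{tr}\exp\Big(-\sum_jt_j\mathcal H_j\Big)(0,0)=\prod_j(4\pi t_j)^{-1}\cdot F(t_1\tau\ell_1,\dots,t_m\tau\ell_m).
$$

We have used here that $se^{\pm s}/\sinh s=s\coth s\pm s$. Apply $-\partial_{t_j}$, put all $t_l=t$, and insert the result in (5.8):

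$$
\int\operatorname{tr}\sigma(f')\frac{d\eta}{(2\pi)^{2m}}=\frac{(-1)^{N+1}k!}{(2\tau)^k(4\pi)^m}\sum_j\gamma_j\int_0^\infty t^{N-m-1}e^{-t\lambda}\big((1-s_j\partial_{s_j})F\big)(t\tau\ell)\,dt .
$$

At $\lambda=1$, the coefficient of $\tau^{-1}$ is

$$
(-1)^{N+1}\,k!\,2^{-k}(4\pi)^{-m}\,\Gamma(N+k-n)\sum_j\gamma_jR_{k,j}(\ell).
$$

Substitution in (4.3) proves (5.3). ∎

For $k=1$ we have $R_{1,j}=\binom mq$, and the derivative of $h$ is $-\sum\gamma_j$. So (5.3) agrees with Theorem 4.3, which was obtained from the other description of the residue.

**Theorem 5.2.** *Assume that the Levi form is nondegenerate at some point of $M$. Let $k\ge1$ be an integer, and suppose that either $k$ is odd, or $n\ge3$ and $2q\ne n-1$. Then the Hermitian metrics with $\beta_k\ne0$ form an open dense set in the $C^\infty$ topology. For a residual set of metrics, all these $\beta_k$ are nonzero simultaneously.*

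*Proof.* Condition $Z(q)$ does not depend on the metric, and openness follows from Theorem 4.2.

We claim that the polynomial $R_{k,1}$ is not zero. It suffices to find in $F_{k-1}$ a monomial of even degree in $s_1$. Write
$$s\coth s=\sum_{l\ge0}\theta_{2l}s^{2l}.$$
Each $\theta_{2l}=2^{2l}B_{2l}/(2l)!$, with $B_{2l}$ the Bernoulli numbers, is nonzero. If $k$ is odd, the coefficient of $s_1^{k-1}$ in (5.1) is $\binom mq\theta_{k-1}$. If $k$ is even and $m\ge2$, the coefficient of $s_1^{k-2}s_2$ is

$$
\Big(\binom{m-1}q-\binom{m-1}{q-1}\Big)\theta_{k-2}=\frac{m-2q}m\binom mq\theta_{k-2}.
$$

This proves the claim.

Let $g$ be given, and let $L$ be nondegenerate at $x_0$. Multiplying $g$ by factors close to 1 on the Levi eigenlines at $x_0$ moves $\ell(x_0)$ over an open subset of $\mathbb R^m$. After an arbitrarily small change of $g$, we may thus assume that the $\ell_j(x_0)$ are distinct and that $R_{k,1}(\ell(x_0))\ne0$.

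Near $x_0$ the projection onto the eigenline of $\ell_1$ is then smooth. Let $\gamma|_M$ be this projection times a nonnegative bump function with small support around $x_0$, and extend it as required for (5.2). The derivative (5.3) is nonzero, so $\beta_k(g_\varepsilon)\ne0$ for all small $\varepsilon\ne0$. This proves density. The last assertion follows from Baire's theorem. ∎

**Corollary 5.3.** *Let $X$ be strongly pseudoconvex, $n\ge3$ and $1\le q\le n-1$. For an open dense set of Hermitian metrics, $\zeta_q$ has a pole at $s=0$.*

*Proof.* If $n$ is even, then $2q\ne n-1$. So Theorem 5.2 applies to $k=n$ for either parity of $n$. By (1.2), the residue of $\zeta_q$ at zero is $-\beta_n$. ∎

**Remark 5.4.** If $n=2$ or $2q=n-1$, the polynomials $R_{k,j}$ vanish identically for even $k$. The variations (5.2) then give no information, and we make no assertion about the vanishing of these $\beta_k$. Also, the variations (5.2) do not in general preserve the Kähler condition, so Theorem 5.2 does not assert genericity among Kähler metrics.

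## Appendix A. Proofs of auxiliary results

*Proof of Lemma 3.3.* After Fourier transformation, $\mathcal H$ is a magnetic Schrödinger operator with linear vector potential, plus a constant Hermitian matrix. It is essentially selfadjoint on $\mathcal S$. Let $\mathcal R=(\mathcal H+\lambda)^{-1}$. By Proposition 3.2 and the inequality

$$
\sum_j\|W_ju\|^2\le((\mathcal H+C)u,u),
$$

the operators $\mathcal R$ and $W_j\mathcal R$ are bounded on $L_2$, uniformly for $\lambda\ge0$ and locally uniformly in $x$.

Let $Y$ be a real linear combination of the $\eta_j$ and $-i\partial_{\eta_j}$. Conjugation by $e^{isY}$ adds to each $W_j$ a constant proportional to $s$. This is a relatively bounded perturbation of $\mathcal H$, polynomial in $s$. Hence the conjugates of $\mathcal R$ are norm smooth in $s$, and the iterated commutators of $\mathcal R$ with such $Y$ are sums of products of the operators $\mathcal R$ and $W_j\mathcal R$. It follows that $\mathcal R$ is continuous on $\mathcal S$, with the same uniformity. By duality, $\mathcal H+\lambda$ is also bijective on $\mathcal S'$.

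The resolvent identity, applied on $\mathcal S$, gives $\partial_x\mathcal R=-\mathcal R(\partial_x\mathcal H)\mathcal R$ and $\partial_\lambda\mathcal R=-\mathcal R^2$. Since $\mathcal R$ commutes with powers of $\lambda$, the last assertion follows. ∎

*Proof of Lemma 4.1.* Let $\chi\in C_0^\infty([0,\frac12))$ equal 1 near 0. For $\tau>0$ we have $y_1z_1=\rho^{-1/2}\le\lambda^{-1/2}$. For large $\lambda$, at least one of $\chi(y_1)$ and $\chi(z_1)$ is therefore equal to 1, and

$$
f=(1-\chi(z_1))f+(1-\chi(y_1))f+\chi(y_1)\chi(z_1)f.\tag{A.1}
$$

For $\tau\le0$ we take the first term to be $f$ and the other two to be zero.

The first term is supported outside a conic neighbourhood of $\Sigma$. We expand it in classical terms. By homogeneity, the term of degree $-l$ integrates to a multiple of $\lambda^{(2m+1-l)/2}$, and a remainder of order $-l$ is bounded by the same power.

The second term is supported where $\tau\ge c\rho$, and there $z$ is comparable to $\tau^{-1/2}$. We expand it in Heisenberg terms. The term of degree $-l'$ integrates to a multiple of $\lambda^{m+1-l'/2}$, with the corresponding bound for remainders. All these integrals converge by the assumptions on $p$ and $w$. So the first two terms of (A.1) give no logarithms.

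For the third term, put $\psi=z_1^{-1}\chi(y_1)\chi(z_1)f$, regarded as a function of $(y_1,z_1)$ with parameters $(x,\omega_1)$. At fixed $(\eta,\lambda)$, its integral in $\tau$ is $\rho^{1/2}I(\rho^{-1/2})$, where

$$
I(\epsilon)=\int_0^\infty\psi(\epsilon/z_1,z_1)\,\frac{dz_1}{z_1}.
$$

The Mellin transform of $I$ is

$$
\int_0^\infty I(\epsilon)\,\epsilon^s\,\frac{d\epsilon}\epsilon=\iint\psi(y_1,z_1)\,y_1^sz_1^s\,\frac{dy_1}{y_1}\frac{dz_1}{z_1}.
$$

Integration by parts shows that it is meromorphic and rapidly decreasing on vertical lines. Its poles are at most double, and lie at $s=-l$ for integers $l\ge\min(-p,-w-1)>2m+1$. The coefficient of $(s+l)^{-2}$ is the Taylor coefficient of $y_1^lz_1^l$ in $\psi$, which is $\varphi_{l,l+1}$. By Mellin inversion, uniformly in the parameters,

$$
\int\chi(y_1)\chi(z_1)f\,d\tau\sim\sum_{l>2m+1}\rho^{(1-l)/2}\big(c_l(x,\omega_1)+\tfrac12\varphi_{l,l+1}(x,\omega_1)\log\rho\big).
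$$

The terms and remainders are integrable in $\eta$. Substituting $\eta=\lambda^{1/2}\eta'$ and $\log\rho=\log\lambda+\log(1+|\eta'|^2)$, we obtain the lemma. ∎
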